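# Line shape and damping of commensurability peaks in antidot superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The commensurability peaks in the magnetoresistance of antidot lattices survive strong impurity scattering. This has been attributed to valleys in the mean collision time, but the step from collision times to resistivity has rested on simulations, and the line shape has remained unknown. We derive the resistivity from the billiard dynamics. For antidots of small radius $r$ we obtain an explicit line shape with a controlled error, for any impurity scattering time $\tau$ and any degree of diffuse wall scattering. We prove that a peak forms whenever the cyclotron diameter matches a lattice vector. Its height scales as $r^{3/2}$, and it is damped by the survival probability $e^{-\pi/\omega\tau}$ of half a cyclotron orbit. The peak is proportional to the collision-time valley in the clean limit, and in general the two are tied by a sum rule.

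---

A periodic array of holes in a two-dimensional electron gas produces resistance maxima at fields where the cyclotron orbit fits the lattice [1]. These *commensurability peaks* (CPs) are classical. They persist in graphene samples whose impurity mean free path is shorter than the orbits involved [2].

The CPs have been ascribed to pinned orbits [1], to chaotic motion in a mixed phase space [3], to runaway trajectories [4], and to magnetic focusing from one antidot onto another [5]. They have also been computed numerically for the hard-wall billiard [6]. Datseris, Geisel and Fleischmann [7] addressed their robustness. Using Kac's lemma, they showed that the mean time between collisions with antidots is

$$\kappa(B)=g_c(B)\,\kappa(0),\tag{1}$$

where $g_c$ is the fraction of phase space occupied by colliding orbits. They linked the valleys of $\kappa$ to the CPs through a renewal model whose flight times were taken from simulations. This is still the working explanation. Canteli *et al.* [8] adopt it in a 2026 experiment and fit their peaks with Lorentzians, noting that no exact line shape is known.

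How does the resistivity itself follow from the dynamics? We first give an exact formula for the conductivity at finite antidot size, in which $\kappa$ and $g_c$ cancel. We then evaluate it for small antidots without assuming that collisions are independent. This yields the position, shape, height and damping of every CP, and a proof that the peaks exist for all $\tau$.

Several ingredients are known. The focusing mechanism, and the picture of hopping between small antidots, are due to Ando, Uryu and Ishizaka [5]. Repeated collisions with one disk were summed for random arrays by Bobylev *et al.* [9]; see also Refs. [10,11]. Half-orbit damping is familiar from weak one-dimensional modulations [12]. To our knowledge, the line shape, its error estimate, the existence proof and the sum rule are new.

Section I defines the model. Section II states the result, derives it (II A and II B), and compares the peaks with the valleys of $\kappa$ (II C). Section II D shows that the result is unchanged if the relaxation-time approximation is replaced by actual impurity collisions.

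## I. Model

As in Ref. [7], the lattice constant and the Fermi velocity are 1. We write planar vectors as complex numbers. Hard disks of radius $r=d/2$ sit at the points $\ell\in\mathbb Z+i\mathbb Z$. Between collisions $\dot v=i\omega v$, with $\omega=2B=1/R$ and period $T=2\pi R$. The dispersion relation enters only through the cyclotron radius $R$. We assume $r<\min(R,1/2)$.

At a wall point with outward normal $n$, the incoming and outgoing velocities are

$$v^-=-n\,e^{i\psi^-},\qquad v^+=n\,e^{-i\psi^+},\qquad |\psi^\pm|<\pi/2 .\tag{2}$$

We use the impact parameter $b=\sin\psi$ and the phase $w=e^{-i\psi}$, so that $v^+/v^-=-w^-w^+$. For equilibrium collisions, $\arg n$ and $b\in[-1,1]$ are independent and uniform. The average over such collisions is written $\langle\cdot\rangle$.

Roughness is described by Fuchs's model [13]. With probability $p$ the reflection is specular, $b^+=b^-$. Otherwise $b^+$ is drawn uniformly, which is the cosine law. Both rules preserve equilibrium, and $p=1$ is the deterministic Sinai billiard.

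Impurities enter the Kubo formula as in Refs. [3,7]:

$$\sigma=\int_0^\infty e^{-\gamma t}\,\langle v(t)\bar v(0)\rangle_E\,dt,\qquad \gamma=1/\tau ,\tag{3}$$

where $\langle\cdot\rangle_E$ is the microcanonical average. Fourfold symmetry gives $\sigma=2(\sigma_{xx}+i\sigma_{yx})$. We normalize the resistivity as $\rho=1/\sigma$. Its real part is $\rho_{xx}$, and its imaginary part is the Hall resistivity up to sign. Without antidots, $\rho=s\equiv\gamma-i\omega$.

The probability of completing one revolution without meeting an impurity is
$$q=e^{-T/\tau}=e^{-2\pi/\omega\tau}.$$
By $\tau=\infty$ we mean the limit $\gamma\to0$.

## II. Analysis

The result involves two functions. The first describes an isolated antidot:

$$G(b)=\frac{1+pw^2+\mu w}{1+pq\,w^2},\qquad \mu=\frac{\pi}{4}\,\frac{(1-p)(1-q)}{1+(1-p)\,q\,I(pq)},\qquad I(\chi)=\sum_{k\ge1}\frac{\chi^{k-1}}{4k^2-1}.\tag{4}$$

The second is the line shape:

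$$\Psi(\xi)=\frac14\int_{-1}^1\!\int_{-1}^1\Big[\sqrt q\,G(b)G(b')+q\,G(b)^2\Big]\,(\xi+b+b')_+^{-1/2}\,db\,db' .\tag{5}$$

The subscript $+$ means that a power is set to zero for negative argument. Thus $\Psi(\xi)=0$ for $\xi\le-2$.

**Main result.** *Let $R$ lie in a compact subset of $(0,\infty)$, and let $pq\le\chi_0$ for a fixed $\chi_0<1$. As $r\to0$, uniformly in $R$, $p$ and $\tau\in(0,\infty]$,*

$$\boxed{\;\rho=s+2r(1-q)\langle G\rangle+\frac{4\sqrt R}{\pi}\,r^{3/2}\sum_{\ell\ne0}\frac{\Psi(\xi_\ell)}{|\ell|}+O\!\left(r^2\ln\tfrac1r\right)\;}\tag{6}$$

*where $\xi_\ell=(4R^2-|\ell|^2)/(4Rr)$.*

The condition on $pq$ excludes only the simultaneous limit of perfect walls and no impurities. The second term of Eq. (6) is a smooth background. For $p=1$, $\langle G\rangle$ is the recollision factor of Ref. [9], as given in Eq. (3.8) of Ref. [10]. The third term contains the CPs. Near resonance, $\xi_\ell\simeq(2R-|\ell|)/r$.

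### A. Exact collision formula

This subsection holds for every $r<\min(R,1/2)$ and $\gamma>0$. Let collisions occur at times $t_k$, with $t_0=0$, and define

$$\Delta_k=v_k^+-v_k^-,\qquad J_k=\sum_{j\ge k}e^{-\gamma(t_j-t_k)}\Delta_j .$$

A flight back to the same disk covers more than half a circle, and a flight to another disk has length at least $1-2r$. Every flight therefore lasts at least $t_*=\min(\pi R,1-2r)$, and the sums converge.

The Liouville measure on colliding orbits is the flux through the walls times the time along the flight. Hence, for any $f$ that vanishes on collisionless orbits,

$$\langle f\rangle_E=\nu\Big\langle\int_0^{t_1}f\,dt\Big\rangle,\qquad \nu=\frac{2r}{1-\pi r^2}=\frac1{\kappa(0)} .\tag{7}$$

Taking $f$ to be the indicator of the colliding orbits gives Eq. (1). We claim that

$$\sigma=\frac1s-\frac{\nu M}{s^2},\qquad M=m_0+\big\langle\bar\Delta_0\,e^{-\gamma t_1}J_1\big\rangle,\qquad m_0=1+\frac p3+(1-p)\frac{\pi^2}{16}.\tag{8}$$

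To prove this, take the Laplace transform of $\dot v=i\omega v+\sum_j\Delta_j\,\delta(t-t_j)$. For $0<t<t_1$,

$$\int_0^\infty e^{-\gamma t'}v(t+t')\,dt'=\frac1s\Big[v(t)+e^{-\gamma(t_1-t)}J_1\Big].$$

On collisionless orbits the second term is absent. Multiply by $\bar v(t)=\bar v_0^+e^{-i\omega t}$ and average with Eq. (7):

$$\sigma-\frac1s=\frac\nu s\Big\langle\bar v_0^+e^{-\gamma t_1}J_1\int_0^{t_1}e^{st}dt\Big\rangle=\frac{\nu}{s^2}\big\langle\bar v_1^-J_1-\bar v_0^+e^{-\gamma t_1}J_1\big\rangle .$$

By stationarity, $\langle\bar v_1^-J_1\rangle=\langle\bar v_0^-(\Delta_0+e^{-\gamma t_1}J_1)\rangle$. Finally, $-\langle\bar v_0^-\Delta_0\rangle=1+\langle w^-w^+\rangle=m_0$, because $\langle w^2\rangle=1/3$ and $\langle w\rangle=\pi/4$. This proves Eq. (8).

The prefactor $\nu=g_c/\kappa$ does not depend on the field. At a commensurability, the colliding orbits collide more often and are fewer in exactly the same proportion. All commensurability structure therefore lies in the correlation $M-m_0$ between different collisions. Since $|\Delta_k|\le2$, it satisfies $|M-m_0|\le4/(e^{t_*/\tau}-1)$ at any antidot size.

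### B. Small antidots

Constants in this subsection depend only on the range of $R$ and on $\chi_0$. The norm $\|\cdot\|$ is the supremum norm.

*Guiding centers.* The guiding center $c=z+iRv$ of a particle at $z$ is constant during a flight. At a collision with the disk at the origin, Eq. (2) gives

$$|c|^2=R^2+r^2+2Rr\,b .\tag{9}$$

Thus $c$ lies in the annulus $A=\{R-r\le|c|\le R+r\}$, of area $4\pi Rr$. Its polar angle is $\phi=\arg n\pm\eta(b)$ for outgoing and incoming states respectively, where $\eta=\arg(r+iRw)\in[0,\pi]$. For small $r$,

$$\eta=\pi/2-\psi+O(r),\qquad d\eta/d\psi=-1+O(r).$$

Each point of $A$ labels one incoming and one outgoing state, and the equilibrium distribution is uniform on $A$. A reflection acts as

$$(\phi,b)\mapsto\big(\phi+\eta(b)+\eta(b'),\,b'\big),\tag{10}$$

where $b'$ is the outgoing impact parameter. Let $K=pK_s+(1-p)K_d$ be the Markov operator of this step, split into specular and diffuse parts. Its adjoint $K^*$ with respect to $(f,g)=\langle\bar fg\rangle$ is obtained by reversing the angle shift.

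A flight of duration $t(c)$ that ends on disk $\ell$ maps the label $c$ to $\Phi c=c-\ell$. The map $\Phi$ is an area-preserving bijection of $A$. Define

$$(Qf)(c)=e^{-\gamma t(c)}f(\Phi c),\qquad u(c)=\frac{c}{iR}.$$

Then $v^\pm=u(c^\pm)+O(r)$, and $\Delta=u(c^+)-u(c^-)$ exactly. Let $F(c)$ be the mean of $J_0$ given the incoming label $c$. Equation (8) becomes

$$F=(K-1)u+KQF,\qquad M=m_0+\big((1-K^*)u,\;QF\big).\tag{11}$$

*Overlaps.* Let $X$ be the set of $c\in A$ that also lie in some annulus $A+\ell$ with $\ell\neq0$. Only a bounded number of $\ell$ can occur. On $X$ the particle is *transferred* to another disk, and $\Phi X=X$. Off $X$ we have $\Phi c=c$ and $t=T+O(r)$.

The function $e^{-\gamma t}$ is Lipschitz in $t\ge t_*$, uniformly in $\gamma\ge0$. We can therefore write

$$V\equiv Q-q=V_1+V_2,\qquad V_1=1_X(Q-q),\qquad \|V_2\|=O(r).$$

On $A\cap(A+\ell)$, put $c=(x+iy)\,\ell/|\ell|$. Let $b$ and $b'$ be the impact parameters of $c$ and $c-\ell$. Applying Eq. (9) to both points gives

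$$x=\frac{|\ell|}2+\frac{Rr}{|\ell|}(b-b'),\qquad y^2=Rr\Big[\xi_\ell+b+b'+\frac rR-\frac{Rr}{|\ell|^2}(b-b')^2\Big].\tag{12}$$

Counting both signs of $y$, the normalized area element is

$$\frac{d^2c}{4\pi Rr}=\frac{Rr}{2\pi|\ell|\,|y|}\,db\,db' .\tag{13}$$

Three estimates follow.

(i) The integral of $|y|$ over $A\cap(A+\ell)$, with normalized area, is $O(r)$. This is immediate from Eq. (13).

(ii) The points lying in three or more annuli have normalized area $O(r)$. Indeed, $|2c-\ell|=2|y|+O(r)$. If $c$ lies in both $A+\ell$ and $A+\ell'$, then $|\ell-\ell'|\ge1$ forces one of the two values of $|y|$ to exceed $1/5$. Now apply (i).

(iii) On the overlap, $\cos(\phi-\arg\ell)=|\ell|/2R+O(r)$. Hence $X\subset\{\phi\in S\}$ for a set $S$ of angles with measure $|S|=O(\sqrt r)$.

*Repeated transfers are rare.* We claim that

$$K_d1_X\le|S|,\qquad (1_X,K^k1_X)\le |S|^2/2\pi=O(r)\quad\text{for all }k\ge1.\tag{14}$$

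For uniform $b$ and small $r$, the angle $\eta(b)$ has density at most 1 on $[0,\pi]$. For any integer $j\ge1$, the angle $j\eta(b)$ modulo $2\pi$ then has density at most $\lceil j/2\rceil/j\le1$. The case $j=1$ gives the first bound.

For the second, condition on which of the $k$ reflections are diffuse and on the values drawn in them. By Eq. (10), the total rotation is $j\eta(b)$ plus a constant, where $j\ge1$ and $b$ is the initial impact parameter. The initial angle is independent of $b$ and lies in $S$ with probability $|S|/2\pi$. Given that angle, the final one lies in $S$ with probability at most $|S|$. The argument includes deterministic reflection.

*Uniform convergence.* Call $f$ odd if $f(-c)=-f(c)$. The function $u$ is odd, and $K$, $K^*$, $Q$ and $V_{1,2}$ preserve oddness. There are constants $C$ and $\lambda<1$ such that, for small $r$ and odd $f$,

$$\|(KQ)^kf\|,\ \ \|(qK)^kf\|,\ \ \|(qK^*)^kf\|\ \le\ C\lambda^k\|f\| .\tag{15}$$

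If $q\le\sqrt{\chi_0}$, this follows from $\|Q\|\le q^{t_*/T}$. Otherwise $p\le\sqrt{\chi_0}$, and we use the roughness.

Two diffuse reflections rotate $c$ by $\eta(b)+2\eta(b_1)+\eta(b_2)$. The density of $\eta(b_1)$ is bounded below on $[\pi/8,7\pi/8]$. Increasing $\eta(b_1)\in[\pi/8,3\pi/8]$ by $\pi/2$ reverses the final $c$. A fixed fraction of the contributions to $K_d^2f$ therefore cancels, and $\|K_d^2f\|\le(1-a)\|f\|$ with a constant $a>0$.

By Eq. (14), $\|K_dV\|=O(\sqrt r)$. Hence $\|(K_dQ)^2f\|\le(1-a/2)\|f\|$ for small $r$. The terms of $(KQ)^2$ containing $K_s$ have total norm at most $1-(1-p)^2$. So $(KQ)^2$ is a strict contraction on odd functions. The same argument applies to $qK$ and $qK^*$, which proves Eq. (15).

In particular, $F$ is uniformly bounded and has a limit as $\gamma\to0$.

*One antidot.* Define the sums over future and past collisions with an isolated disk,

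$$F_0=(1-qK)^{-1}(K-1)u,\qquad P=(1-qK^*)^{-1}(1-K^*)u .$$

Since $e^{i\eta}=iw+O(r)$, any bounded $f(b)$ satisfies $K(uf)=u\,\mathcal Kf+O(r)$, where

$$\mathcal Kf=-pw^2f-(1-p)\,w\,\langle wf\rangle .$$

For $K^*$ the same holds with $\bar w$ in place of $w$. We now solve

$$(1-q\mathcal K)G=(1-\mathcal K)1 .\tag{16}$$

This equation gives the form (4), with $\mu=(1-p)\langle w(1-qG)\rangle$. The moments we need are

$$\langle w\rangle=\frac\pi4,\qquad \langle w^{2k+1}\rangle=0,\qquad \langle w^{2k}\rangle=\frac{(-1)^{k+1}}{4k^2-1}\qquad(k\ge1).\tag{17}$$

They imply $\langle w/(1+\chi w^2)\rangle=\pi/4$ and $\langle w^2/(1+\chi w^2)\rangle=I(\chi)$. Because $1-qG=(1-q-q\mu w)/(1+pqw^2)$, we obtain $\mu=(1-p)[(1-q)\pi/4-q\mu I(pq)]$. This is the value stated in Eq. (4).

The function $G$ is bounded, since $pq\le\chi_0$. The functions $-uG$ and $u\bar G$ solve the equations defining $F_0$ and $P$ up to odd residuals of size $O(r)$. By Eq. (15),

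$$F_0=-uG+O(r),\qquad P=u\bar G+O(r).\tag{18}$$

*One transfer.* Substituting $Q=q+V$ in Eq. (11) gives the exact relations

$$F=F_0+(1-qK)^{-1}KVF,\qquad M=m_0+q\big((1-K^*)u,F_0\big)+(P,VF).\tag{19}$$

We have $m_0=\langle(1-\mathcal K)1\rangle$. By Eqs. (16) and (18), the first two terms of $M$ add up to

$$\langle(1-q\mathcal K)G\rangle-q\langle(1-\mathcal K)G\rangle+O(r)=(1-q)\langle G\rangle+O(r).\tag{20}$$

In the last term, everything containing $V_2$ is $O(r)$ by Eq. (15). Therefore

$$(P,VF)=(P,V_1F_0)+\sum_{k\ge0}q^k\big(P,V_1K^{k+1}V_1F\big)+O(r).$$

Now $|V_1F|\le C1_X$. Also $|(P,V_1g)|\le C(1_X,|g|)$ for any $g$, because $\Phi$ preserves both $X$ and area. The $k$th term is thus $O(r)$ by Eq. (14), and it is $O(\lambda^k)$ by Eq. (15). Summing the smaller of these two bounds over $k$ gives $O(r\ln\frac1r)$.

It remains to evaluate

$$(P,V_1F_0)=\int_X\bar P(c)\Big[e^{-\gamma t(c)}F_0(\Phi c)-qF_0(c)\Big]\frac{d^2c}{4\pi Rr}.$$

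By (ii), at a cost $O(r)$ we may integrate over each $A\cap(A+\ell)$ separately, with $\Phi c=c-\ell$. There $c-\ell=-c+O(|y|+r)$, so

$$\bar u(c)\,u(c-\ell)=-1+O(|y|+r).$$

Up to $O(r)$, the left side equals $v_1^-/v_0^+=e^{i\omega t}$. As $0<t<T$, it follows that $t=T/2+O(|y|+r)$. With Eq. (18), the integrand becomes

$$\sqrt q\,G(b)G(b')+q\,G(b)^2+O(|y|+r).$$

By (i), the error integrates to $O(r)$.

Finally, we insert Eq. (13) and drop the last two terms in the bracket of Eq. (12). At fixed $b-b'$ they shift $b+b'$ by some $\epsilon=O(r)$, and

$$\int\big|(\beta+\epsilon)_+^{-1/2}-\beta_+^{-1/2}\big|\,d\beta=4\sqrt{|\epsilon|}.$$

The prefactor is $O(\sqrt r)$, so this step also costs $O(r)$. Altogether,

$$M=(1-q)\langle G\rangle+\frac{2\sqrt{Rr}}{\pi}\sum_{\ell\neq0}\frac{\Psi(\xi_\ell)}{|\ell|}+O\!\left(r\ln\tfrac1r\right).\tag{21}$$

Since $|s|\ge\omega$, Eq. (8) gives $\rho=s+2rM+O(r^2)$. This proves Eq. (6).

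The two terms of $\Psi$ have simple meanings. The term with $\sqrt q$ is the half orbit between two antidots. The term with $q$ removes the return to the first antidot that the transfer has prevented.

### C. Peaks and collision times

The integrand of $\Psi$ is complex, so it is not evident that $\rho_{xx}$ has maxima. We now show that it always does.

**Existence of the peaks.** *Let $L$ be the length of $N_L$ nonzero lattice vectors. Fix $p$ and $\tau$, excluding only $(p,\tau)=(1,\infty)$. For all sufficiently small $r$, $\rho_{xx}$ has a local maximum with $|2R-L|\le d\,[1+o(1)]$. Its height above the value at $\xi_\ell=-2$ satisfies*

$$\delta\rho_{xx}\ \ge\ [1-o(1)]\,\frac{N_L\,r^{3/2}}{\sqrt{2L}}\left(e^{-\pi/\omega\tau}+e^{-2\pi/\omega\tau}\right).\tag{22}$$

We first bound the total weight of the line,

$$W=\lim_{\xi\to\infty}\sqrt\xi\,\Psi(\xi)=\sqrt q\,\langle G\rangle^2+q\,\langle G^2\rangle .$$

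Put $\chi=pq$ and $h=G-1=[p(1-q)w^2+\mu w]/(1+\chi w^2)$. The moments (17) give

$$\langle h\rangle=p(1-q)I+\frac{\pi\mu}{4},\qquad \langle h^2\rangle=\mu^2(\chi I)'-p^2(1-q)^2I' .$$

Here $\mu\ge0$, $I\ge1/3$ and $(\chi I)'>0$. Every coefficient of the series for $I'$ is at most $1/15$, so $I'\le1/[15(1-\chi)]$. Using $1-q\le1-\chi$, we find

$$\langle h\rangle\ge p(1-q)/3,\qquad \langle h^2\rangle\ge-p(1-q)/15 .$$

Hence $\langle G\rangle\ge1$ and $\langle G^2\rangle\ge1$, and so

$$W\ge\sqrt q+q .\tag{23}$$

Next we use the elementary integral

$$\int_\alpha^2\frac{d\zeta}{(\xi-\zeta)\sqrt{(\zeta-\alpha)(2-\zeta)}}=\frac{\pi}{\sqrt{(\xi-\alpha)(\xi-2)}},\qquad \alpha<2<\xi .$$

Applied to Eq. (5) with $\alpha=-b-b'$, it yields

$$\Psi(\xi)=\frac{\sqrt{\xi-2}}{\pi}\int_{-2}^2\frac{\Psi(\zeta)\,d\zeta}{(\xi-\zeta)\sqrt{2-\zeta}}\qquad(\xi>2).\tag{24}$$

Multiplying by $\sqrt\xi$ and letting $\xi\to\infty$ gives the sum rule

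$$\int_{-2}^2\frac{\Psi(\zeta)}{\sqrt{2-\zeta}}\,d\zeta=\pi W .\tag{25}$$

The weight $(2-\zeta)^{-1/2}$ integrates to 4, so the maximum of $\operatorname{Re}\Psi$ on $[-2,2]$ is at least $\pi W/4>0$. The kernel in Eq. (24) is positive, with mass $(2/\pi)\arctan(2/\sqrt{\xi-2})<1$. Therefore $\operatorname{Re}\Psi$ is strictly below this maximum for all $\xi>2$.

Now let $\xi=\xi_\ell$ run over $[-2,3]$ for $|\ell|=L$. The background in Eq. (6) changes by $O(r^2)$, and lattice vectors of other lengths contribute $O(r^2)$. Uniformly in $\xi$,

$$\frac{\rho_{xx}(\xi)-\rho_{xx}(-2)}{r^{3/2}}\ \longrightarrow\ \frac{4N_L}{\pi\sqrt{2L}}\,\operatorname{Re}\Psi(\xi).\tag{26}$$

The resistivity is continuous in $R$, because the series solving Eq. (11) converges uniformly and non-grazing trajectories depend continuously on $R$. The limit in Eq. (26) is continuous and exceeds both endpoint values inside the interval. For small $r$ there is thus an interior maximum, at $|\xi|\le2+o(1)$. Equation (23) then gives Eq. (22).

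*Damping.* The exponent in Eq. (22) is sharp, since $\Psi=O(\sqrt q)$. A peak needs only half a ballistic revolution, and this accounts for its robustness. At the values $\tau=2.5$ and $B=0.44$ considered in Ref. [7], a closed orbit survives with probability $q\approx0.06$, whereas $\sqrt q\approx0.24$.

Roughness increases the weight when disorder is strong. As $q\to0$, $W/\sqrt q\to m_0^2$, which grows from $16/9$ for specular walls to $(1+\pi^2/16)^2\approx2.6$ for diffuse ones.

*Relation to Kac's lemma.* Let $U$ be the area per cell covered by the annuli. Guiding centers outside them belong to collisionless orbits. Thus $g_c=(U-\pi r^2)/(1-\pi r^2)$, and Eq. (1) gives $\kappa=(U-\pi r^2)/2r$.

By (ii), $U=4\pi Rr\,[1-\tfrac12\langle1_X\rangle+O(r)]$. Evaluating $\langle1_X\rangle$ with Eq. (13) gives the shape of the valleys:

$$1-\frac{\kappa(B)}{T}=\frac{\sqrt{Rr}}{\pi}\sum_{\ell\ne0}\frac{\Psi_0(\xi_\ell)}{|\ell|}+O(r),\qquad \Psi_0(\xi)=\tfrac13\Big[(\xi+2)_+^{3/2}-2\xi_+^{3/2}+(\xi-2)_+^{3/2}\Big].\tag{27}$$

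Here $\Psi_0$ is Eq. (5) with the square bracket replaced by 1. It obeys Eq. (25) with $W=1$. For every $\tau$, therefore, the leading-order peak has the same weighted area (25) and the same low-field tail as
$$\frac{2W}{\kappa(0)}\Big(1-\frac{\kappa}{T}\Big).$$

In the clean limit with any roughness $p<1$, we have $G=1$ and $\Psi=2\Psi_0$. The proportionality then holds pointwise:

$$\rho_{xx}=\frac{4}{\kappa(0)}\Big[1-\frac{\kappa(B)}{T}\Big]+O\!\left(r^2\ln\tfrac1r\right)\qquad(\tau=\infty).\tag{28}$$

This turns the correspondence found in Ref. [7], and the hopping picture of Ref. [5], into a quantitative law. The maximum of $\Psi_0$ lies at $\xi=2/3$, so these peaks sit at $2R\simeq L+d/3$.

At finite $\tau$, collision times alone do not fix even the sign of the anomaly. The entire distribution of flight times is independent of $p$. Just above $\xi=-2$, however, only $b,b'\approx1$ contribute to $\Psi$, and the two kinds of wall behave differently:

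- For diffuse walls, $G(1)=1-i\mu$ with $\mu<1$, so $\operatorname{Re}\Psi>0$.
- For specular walls, $G\simeq-2i(\pi/2-\psi)/(1-q)$, so $\operatorname{Re}\Psi<0$.

A specular lattice thus has a resistance dip on the high-field side of each peak, in a range where the valley of $\kappa$ has already begun.

### D. Particle-conserving impurities

Equation (3) discards a trajectory at its first impurity. A real impurity randomizes the direction but leaves the particle where it is, possibly next to an antidot. Suppose therefore that the direction is redrawn uniformly at Poisson times of rate $\gamma$, and that the Kubo integral is taken without a damping factor. We show that *Eq. (6) holds unchanged for every fixed $0<\tau<\infty$*, and with it Eq. (22).

Let $D_\pm(z)$ be the mean of $\int_0^\infty e^{-\gamma t}v(\pm t)\,dt$ along impurity-free paths through $z$ with uniform initial direction. Let $\Pi$ be the Markov operator for the positions of successive impurity events in the unit cell. It preserves the uniform measure. Ordering the Kubo integral by the number of impurity events gives

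$$\sigma_{\rm imp}=\sigma+\gamma\sum_{m\ge0}\big\langle\bar D_-\,\Pi^mD_+\big\rangle_E .\tag{29}$$

*The functions $D_\pm$ are small.* The free term $v/s$ in the Laplace transform of Sec. II A averages to zero over directions, and the sums $J_k$ are bounded. The same holds backward in time. Hence $|D_\pm(z)|$ is at most a constant times the fraction of cyclotron circles through $z$ that meet a disk.

Consider a disk whose center is at distance $\varrho\le2R+r$ from $z$. Let $\vartheta$ be the angle at $z$ between that center and the guiding center. By Eq. (9), the circle meets the disk when $\cos\vartheta$ lies within $r/\varrho$ of $(\varrho^2-r^2)/2\varrho R$. The fraction of such angles is at most

$$\frac{Cr}{\varrho\,\sqrt{|2R-\varrho|+r}} .$$

Squaring and integrating with $\varrho\,d\varrho$ from $r$ to $2R+r$ gives $\langle|D_\pm|^2\rangle_E=O(r^2\ln\frac1r)$. Inversion symmetry gives $\langle D_+\rangle_E=0$.

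*The operator $\Pi$ mixes uniformly in $r$.* Put $\delta=\min(R,1)/20$ and take $r<\delta/2$. Let $\Omega$ be the connected set of points at distance at least $\delta$ from all lattice points.

A particle outside $\Omega$ reaches $\Omega$ without a collision if it leaves within $\pi/4$ of the outward radial direction and flies for a time between $2\delta$ and $3\delta$. From a point of $\Omega$, short arcs reach every point within $\delta/2$ without a collision. The probability of the first event and the transition density of the second are bounded below independently of $r$. A fixed power of $\Pi$ therefore has a density bounded below on $\Omega$, from every starting point.

Let $\mathsf E$ denote averaging over the cell. Doeblin's theorem gives $\|\Pi^m-\mathsf E\|_{\infty}\le C\lambda_1^m$, with $\lambda_1<1$ independent of $r$. The $L^1$ operator norm is at most 2, so Riesz–Thorin interpolation bounds the $L^2$ norm by $C'\lambda_1^{m/2}$.

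By the Cauchy–Schwarz inequality, the sum in Eq. (29) is $O(r^2\ln\frac1r)$. Since $\sigma=1/s+O(r)$, the resistivity changes by the same order, which is within the error of Eq. (6).

## III. Conclusions

We have derived the commensurability peaks of the antidot billiard from its dynamics. Equation (6) gives the longitudinal and Hall resistivity, including all recollisions, for specular or rough walls and for either treatment of impurities. For small antidots every lattice distance produces a peak, however short the impurity scattering time, and the peak is damped by only half a cyclotron orbit. The valleys of the collision time and the peaks of the resistance both arise from overlapping guiding-center annuli. They are proportional in the clean limit and are otherwise related by the sum rule (25).

Equation (8) is exact at finite antidot size, but the line shape is asymptotic. Its relative error is of order $\sqrt r\ln(1/r)$ at fixed $\tau$, and we have not estimated the constant. We therefore claim no quantitative accuracy at $d\approx0.3$, where neighboring peaks overlap. Smooth antidot potentials and the case of perfect walls without impurities are not covered.
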